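\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Spc}{{\mathcal S}p}
\newcommand{\sset}{\mathcal{S}_*}
\newcommand{\iso}{\cong}
\newcommand{\sm}{\wedge}

\begin{document}

\title[A short proof of the uniqueness theorem]
{A short proof of the uniqueness theorem for stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many different model categories present the stable homotopy category, and one would like to recognize them without comparing them by hand. Schwede and Shipley \cite{SS} showed that the homotopy category holds enough information for this, together with the action of the ring $\pi_*^s$ of stable stems. Their result assumes no cofibrant generation, properness or simplicial enrichment. This note gives a shorter proof in the same generality.

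\medskip
\noindent{\bf Uniqueness Theorem} (Schwede--Shipley){\bf .}
{\em For a stable model category $\C$ the following are equivalent.
\begin{enumerate}
\item $\C$ is connected to the model category of spectra by Quillen equivalences.
\item $\Ho(\C)$ is $\pi_*^s$-linearly equivalent to the stable homotopy category.
\item For some small weak generator $X$ of $\Ho(\C)$, the identity of $X$ is a basis of the $\pi_*^s$-module $[X,X]_*$.
\item For some cofibrant and fibrant small weak generator $X$, the unit map $\mS\to\Hom(X,X)$ is a stable equivalence.
\end{enumerate}}
\medskip

Theorem \ref{main} below is the full form \cite[Thm.\ 5.3]{SS} of this statement. It allows localization at any subring $R$ of $\mQ$, and it provides a single Quillen equivalence in (1). The terms are explained in Sections \ref{sec-stable} and \ref{sec-local} and in Definition \ref{def-unit}.

We keep the outline of \cite{SS}: frames on the desuspensions of $X$ give a right adjoint $\Hom(X,-)$ from $\C$ to spectra, and an equivalence is detected on the sphere. Most of the work in \cite{SS} goes into showing that this functor is right Quillen for the $R$-local structure and that it does not depend on choices. Two observations remove nearly all of that work.

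The first is that the functor can be tested on an arbitrary fibration $Y\to Z$, {\em one fibre at a time}. In each level, the fibres of $\Hom(X,Y)\to\Hom(X,Z)$ are mapping spaces in the category $\C/Z$, where $Y$ is fibrant. It follows at once that the map is a stable fibration (Lemma \ref{pair}). Whether it is an $R$-local fibration depends only on its fibre spectrum (Lemma \ref{local}). So we do not need the recognition lemma \cite[4.2]{SS}, the criterion of Dugger \cite{Du} on which it rests, or the small object argument with Moore spaces in \cite[\S4]{SS}.

The second is that (3) and (4) assert the bijectivity of one and the same homomorphism, whichever Quillen pair defines the unit map. Different pairs therefore need not be compared, and the frames need not be prepared for a comparison. We choose them independently of each other and connect them by one lift per level. This lift is the opening step of \cite[Lemma 6.4]{SS}. The rest of that lemma, with its loop functor for cosimplicial objects and its lifting of homotopies, is not used. The comparison of pairs is of interest in itself, so at the very end we give a short new argument for it too.

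The closest later work is Lenhardt's theory of stable frames \cite{Le}, which Barnes and Roitzheim \cite{BR} extend to homological localizations. Lenhardt organizes the construction of \cite{SS} by a model category of cospectra, and he relies on \cite[4.2]{SS}. Schwede's rigidity theorem \cite{Sch07} removes the linearity from (2); it is much deeper, and it uses the Quillen pair of \cite{SS}. The universal property of the $\infty$-category of spectra \cite[1.4.4.6]{Lu} does not by itself give a Quillen functor to an arbitrary model category. For recent extensions of the application to Margolis' conjecture see \cite{CNS}.

We use no result of \cite{SS} or \cite{Le}. What we quote is the unstable theory of frames of Dwyer, Kan and Hovey, which is needed already to define the $\pi_*^s$-action, and basic facts about Bousfield--Friedlander spectra and their localization theorem. That fibres of mapping spaces are mapping spaces over a base, and that fibres detect fibrations in a stable localization, are familiar principles for which we claim no novelty.

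\section{Stable model categories and the stable stems}\label{sec-stable}

A {\em stable model category} is a complete and cocomplete pointed model category $\C$ whose suspension is a self-equivalence of $\Ho(\C)$. As in \cite{SS}, chains of Quillen equivalences run through such categories. The category $\Ho(\C)$ is triangulated \cite[7.1.6]{Ho}, and we write $[X,Y]_n=[X[n],Y]$ for $n\in\mZ$. An object $X$ is {\em small} if $[X,-]$ preserves coproducts, and a {\em weak generator} if $[X,-]_*$ reflects isomorphisms.

Let $\sset$ be the category of pointed simplicial sets. By \cite[5.7.3]{Ho}, the homotopy category of a pointed model category is a module over $\Ho(\sset)$, with suspension $Y[1]=Y\sm^L S^1$, and the derived functor $L$ of a left Quillen functor is a module functor. The latter means that there is a natural, associative and unital isomorphism
\[ \tau\colon LY\sm^L K\ \iso\ L(Y\sm^L K). \]
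Between stable model categories $L$ is also exact \cite[6.4.1]{Ho}.

\begin{definition}
Let $\C$ be stable, and let $a\colon S^{n+k}\to S^k$ represent $\alpha\in\pi_n^s$. For an object $Y$ of $\Ho(\C)$, let $\alpha_Y\colon Y[n]\to Y$ be the unique morphism with
\[ \alpha_Y\sm^L S^k\ =\ Y\sm^L a . \]
The action of $\alpha$ on a morphism $f\colon Y\to Z$ is $\alpha\cdot f=f\circ\alpha_Y$. An exact functor $(L,\tau)$ is {\em $\pi_*^s$-linear} if it respects this action, that is, if $L(\alpha_Y)\circ\tau=\alpha_{LY}$ for all $\alpha$ and $Y$. A {\em $\pi_*^s$-linear equivalence} is such a functor with a quasi-inverse of the same kind.
\end{definition}

\begin{lemma}\label{linear}
The derived functor $L$ of a left Quillen functor between stable model categories is $\pi_*^s$-linear. For a Quillen equivalence it is a $\pi_*^s$-linear equivalence.
\end{lemma}

\begin{proof}
Since $\tau$ is natural and associative, it identifies $(L(\alpha_Y)\circ\tau)\sm^L S^k$ with $L(\alpha_Y\sm^L S^k)=L(Y\sm^L a)$, and it identifies this morphism with $LY\sm^L a$. So $L(\alpha_Y)\circ\tau$ satisfies the equation that defines $\alpha_{LY}$. If $L$ is an equivalence, transport of $\tau$ makes a quasi-inverse into an exact module functor, and the same argument applies to it.
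\end{proof}

\section{Fibrations of spectra}\label{sec-local}

A {\em spectrum} $E$ is a sequence of pointed simplicial sets $E_n$, $n\geq0$, with maps $S^1\sm E_n\to E_{n+1}$. We give the category $\Spc$ of spectra the stable model structure of \cite[Thm.\ 2.3]{BF}. It is proper, and its weak equivalences are the $\pi_*$-isomorphisms. We use two standard facts about it.

\smallskip
\noindent{\bf (S1)} A map $p\colon E\to D$ is a stable fibration if and only if every $p_n$ is a Kan fibration and, for all $n,j\geq0$, the square
\[
\begin{CD}
E_n @>>> \Omega^jE_{n+j}\\
@VVV @VVV\\
D_n @>>> \Omega^jD_{n+j}
\end{CD}
\]
is homotopy cartesian. The last condition says that the fibre over each vertex of $D_n$ maps by a weak equivalence to the fibre over its image.

\smallskip
This is the adjoint form of the lifting criterion \cite[Lemma A.3]{Sch01}. It is enough to check $j=1$. Indeed, homotopy cartesian squares of this kind can be pasted, and $\Omega$ preserves them because it preserves pullbacks, fibrations, and weak equivalences between fibrations over a common base.

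\smallskip
\noindent{\bf (S2)} The sphere spectrum $\mS$ satisfies $[\mS,E]_*\iso\pi_*E$ and is small. A full triangulated subcategory of $\Ho(\Spc)$ which contains $\mS$ and is closed under coproducts contains every spectrum; see \cite[2.3.2]{HPS}.

\smallskip
By Freudenthal's theorem, $\Sigma^\infty\iso\mS\sm^L-$ is bijective on morphisms $S^{n+k}\to S^k$ for $k\geq n+2$. Hence $\alpha\mapsto\alpha_{\mS}$ is an isomorphism $\pi_*^s\iso[\mS,\mS]_*$, both sides being zero in negative degrees.

Fix a subring $R$ of $\mQ$. An abelian group is {\em $R$-local} if it admits an $R$-module structure, which is then unique. An {\em $R$-equivalence} is a map of spectra which is bijective on $R\otimes\pi_*$. The following model structure is well known; what we need is the description of its fibrations.

\begin{lemma}\label{local}
The cofibrations of $\Spc$ and the $R$-equivalences are part of a model structure $\Spc_R$. Its fibrations are the stable fibrations whose fibre has $R$-local homotopy groups.
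\end{lemma}

\begin{proof}
We apply the theorem by which the stable structure itself is constructed \cite[Thm.\ A.7]{BF}. Let $Q$ be an endofunctor of a proper model category with a natural map $\eta\colon \mathrm{Id}\to Q$, and call $f$ a $Q$-equivalence if $Qf$ is a weak equivalence. Suppose that $Q$ preserves weak equivalences, that $\eta Q$ and $Q\eta$ are weak equivalences, and that $Q$-equivalences are closed under pullback along fibrations and pushout along cofibrations. Then the cofibrations and the $Q$-equivalences are part of a model structure. Its fibrations are the old fibrations $p$ for which the square $\eta\colon p\to Qp$ is homotopy cartesian.

Let $BR$ be the nerve of the additive group $R$, and put $QE=\Omega\Sing|E\sm BR|$, formed levelwise. The loop $S^1\to BR$ given by $1\in R$ induces $\eta$. The space $BR$ is the filtered union of the homotopy circles $B(\frac1k\mZ)$ with $\frac1k\in R$, so $\pi_*\eta$ is the localization $\pi_*E\to R\otimes\pi_*E$. Thus the $Q$-equivalences are the $R$-equivalences, and the first two hypotheses hold. The third follows from the long exact homotopy sequences, since $R$ is flat.

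For a stable fibration $p$, the square $p\to Qp$ is homotopy cartesian exactly when the map from the fibre of $p$ to the homotopy fibre of $Qp$ is a stable equivalence. By the five lemma this map is an $R$-equivalence and its target has $R$-local homotopy groups. So it is a stable equivalence exactly when its source has $R$-local homotopy groups.
\end{proof}

In particular $\Ho(\Spc_R)$ is equivalent to the full subcategory of $\Ho(\Spc)$ of spectra with $R$-local homotopy groups. The loop functor restricts to a self-equivalence of this subcategory, so $\Spc_R$ is stable. Fibrant replacement shows that $[\mS,E]_*\iso R\otimes\pi_*E$ in $\Ho(\Spc_R)$.

\section{A characterization of the model category of spectra}\label{sec-main}

\begin{definition}\label{def-unit}
Let $X$ be a cofibrant and fibrant object of a stable model category $\C$. A {\em Quillen pair for $X$} is a Quillen pair $F\colon\Spc\rightleftarrows\C:\!G$ together with an isomorphism $F\mS\iso X$. One also writes $X\sm-$ for $F$ and $\Hom(X,-)$ for $G$. The {\em unit map} $\mS\to GX=\Hom(X,X)$ is the adjoint of the given isomorphism.
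\end{definition}

\begin{theorem}\label{exist}
Every cofibrant and fibrant object of a stable model category has a Quillen pair.
\end{theorem}

We prove this in Section \ref{sec-construction}, after deducing the main result from it.

\begin{theorem}\label{main}
For a stable model category $\C$ and a subring $R$ of $\mQ$ the following are equivalent.
\begin{enumerate}
\item $\C$ is connected to $\Spc_R$ by a chain of Quillen equivalences.
\item $\Ho(\C)$ is $\pi_*^s$-linearly equivalent to $\Ho(\Spc_R)$.
\item For some small weak generator $X$ of $\Ho(\C)$, the graded group $[X,X]_*$ is a free $R\otimes\pi_*^s$-module on the identity of $X$.
\item For some cofibrant and fibrant small weak generator $X$, the groups $[X,X]_*$ are $R$-local and the unit map $\mS\to\Hom(X,X)$ is an $R$-equivalence.
\end{enumerate}
The condition on $X$ in {\em (4)} does not depend on the choice of Quillen pair. If a cofibrant and fibrant $X$ is as in {\em (3)} or {\em (4)}, then every Quillen pair for $X$ is a Quillen equivalence between $\Spc_R$ and $\C$.
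\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. This is Lemma \ref{linear}.

\smallskip
$(2)\Rightarrow(3)$. In $\Ho(\Spc_R)$ we have $[\mS,-]_*\iso R\otimes\pi_*$, so $\mS$ is a small weak generator. The functor $\Ho(\Spc)\to\Ho(\Spc_R)$ preserves the morphisms $\alpha_\mS$ by Lemma \ref{linear}, so $\mS$ is as in (3). A $\pi_*^s$-linear equivalence preserves these properties.

\smallskip
Now let $(F,G)$ be any Quillen pair for a cofibrant and fibrant object $X$, and let $L$ be the derived functor of $F$. Applying $L$ to morphisms gives a natural homomorphism
\[ \theta_E\colon\ \pi_*E=[\mS,E]_*\longrightarrow[X,LE]_* . \]
Let $E$ be cofibrant, let $Y$ be fibrant, and let $u\colon FE\to Y$ have adjoint $\bar u\colon E\to GY$. Naturality of the derived adjunction gives a commutative square
\begin{equation}\tag{$*$}\label{square}
\begin{CD}
\pi_*E @>{\theta_E}>> [X,FE]_*\\
@V{\bar u_*}VV @VV{u_*}V\\
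\pi_*GY @>{\iso}>> [X,Y]_*\, .
\end{CD}
\end{equation}
The rest of the theorem is read off from this square.

\smallskip
$(3)\Leftrightarrow(4)$. In (3) we may take $X$ cofibrant and fibrant, and then it has a Quillen pair by Theorem \ref{exist}. Let $u$ be the isomorphism $F\mS\iso X$. The square identifies the effect of the unit map on homotopy groups with $\theta_\mS$, and $\theta_\mS(\alpha_\mS)=\alpha_X$ by Lemma \ref{linear}. So for a small weak generator $X$ both conditions say that $[X,X]_*$ is $R$-local and that
\[ R\otimes\pi_*^s\longrightarrow[X,X]_*\, ,\qquad r\otimes\alpha\longmapsto r\,\alpha_X \]
is bijective. This statement does not involve the Quillen pair.

\smallskip
$(4)\Rightarrow(1)$. An integer which is invertible in $R$ acts invertibly on $X$, so all the groups $[X,Y]_*$ are $R$-local. If $p$ is a fibration in $\C$ with fibre $Y$, then $Y$ is fibrant, and $Gp$ is a stable fibration whose fibre $GY$ has homotopy groups $[X,Y]_*$. By Lemma \ref{local}, $Gp$ is a fibration in $\Spc_R$. Since $F$ still preserves cofibrations, $(F,G)$ is a Quillen pair between $\Spc_R$ and $\C$.

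The map $\theta$ extends to a natural homomorphism $R\otimes\pi_*E\to[X,LE]_*$, compatible with shifts. Both sides are homological functors of $E$ on $\Ho(\Spc)$. Both preserve coproducts, the second because $L$ is a left adjoint and $X$ is small. The map is bijective for $E=\mS$, hence for all $E$ by (S2).

As $X$ is a weak generator, a map $u$ as in \eqref{square} is a weak equivalence if and only if $u_*$ is bijective. Tensoring the square with $R$, we see that this holds if and only if $\bar u$ is an $R$-equivalence. This is the defining property of a Quillen equivalence \cite[1.3.12, 1.3.13]{Ho}.
\end{proof}

\section{Construction of Quillen pairs}\label{sec-construction}

We first recall the unstable theory of \cite{DK} and \cite[Ch.\ 5]{Ho}. Cosimplicial objects in a model category $\M$ carry the Reedy model structure \cite[5.2.5]{Ho}. A {\em frame} is a Reedy cofibrant cosimplicial object $A$ whose structure maps are all weak equivalences. For an object $Y$, let $\M(A,Y)$ be the simplicial set with $m$-simplices $\M(A^m,Y)$, and let $cY$ be the constant cosimplicial object. A map $A\to cY$ is the same as a map $A^0\to Y$.

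\smallskip
\noindent{\bf (F1)} For every cofibrant $X$ there is a frame $A$ with $A^0=X$ such that $A\to cX$ is a Reedy acyclic fibration \cite[5.2.8 and its proof]{Ho}.

\smallskip
\noindent{\bf (F2)} If a map of frames $B\to A$ is a weak equivalence in degree $0$, hence in all degrees, and if $Y$ is fibrant, then $\M(A,Y)\to\M(B,Y)$ is a weak equivalence \cite[16.5.5]{Hi}.

\smallskip
\noindent{\bf (F3)} If $A$ is a frame in a pointed model category $\C$, then $\C(A,-)\colon\C\to\sset$ is right Quillen. Its left adjoint $A\sm-$ satisfies $A\sm\Delta[m]_+=A^m$ \cite[3.1.6, 5.7.2]{Ho}.

\smallskip
Conversely, a left Quillen functor on $\sset$ takes the frame $\Delta[\bullet]_+$ to a frame. So a frame $A$ in $\C$ gives a frame $\Sigma A=A\sm(S^1\sm\Delta[\bullet]_+)$. By adjunction,
\[ \C(\Sigma A,Y)\iso\Omega\,\C(A,Y)\qquad\text{and}\qquad(\Sigma A)\sm K\iso A\sm(S^1\sm K). \]
The object $(\Sigma A)^0=A\sm S^1$ is the cofibre of the cylinder inclusion $A^0\vee A^0\to A^1$. It therefore represents the suspension of $A^0$, naturally for maps of frames.

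\begin{lemma}\label{pair}
Let $A_0,A_1,\dots$ be frames in a stable model category $\C$, with maps $\varphi_n\colon\Sigma A_{n+1}\to A_n$ which are weak equivalences in degree $0$. Define $G\colon\C\to\Spc$ by $(GY)_n=\C(A_n,Y)$, with adjoint structure maps
\[ \varphi_n^*\colon\ \C(A_n,Y)\longrightarrow\C(\Sigma A_{n+1},Y)\iso\Omega\,\C(A_{n+1},Y). \]
Then $G$ is right Quillen, and its left adjoint $F$ satisfies $F\mS\iso A_0^0$.
\end{lemma}

\begin{proof}
A map $E\to GY$ is a compatible sequence of maps $A_n\sm E_n\to Y$. So a left adjoint is given by the coequalizer
\[ \bigvee_n A_{n+1}\sm(S^1\sm E_n)\ \rightrightarrows\ \bigvee_n A_n\sm E_n\ \longrightarrow\ FE \]
of the maps induced by the $\varphi_n$ and by the structure maps of $E$. Maps $\mS\to GY$ are vertices of $\C(A_0,Y)$, so $F\mS\iso A_0^0$. Acyclic fibrations of spectra are detected levelwise, so $G$ preserves acyclic fibrations by (F3).

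Let $p\colon Y\to Z$ be a fibration. By (F3) the vertical maps in
\[
\begin{CD}
\C(A_n,Y) @>{\varphi_n^*}>> \C(\Sigma A_{n+1},Y)\\
@VVV @VVV\\
\C(A_n,Z) @>{\varphi_n^*}>> \C(\Sigma A_{n+1},Z)
\end{CD}
\]
are Kan fibrations. A vertex $z$ of $\C(A_n,Z)$ is a map $A_n\to cZ$. It makes $\varphi_n$ a map of cosimplicial objects in the model category $\C/Z$ of objects over $Z$. These objects are frames in $\C/Z$, since colimits, cofibrations and weak equivalences there are those of $\C$. The map from the fibre over $z$ to the fibre over $\varphi_n^*z$ is precisely
\[ \varphi_n^*\colon\ (\C/Z)(A_n,Y)\longrightarrow(\C/Z)(\Sigma A_{n+1},Y). \]
Since $Y$ is fibrant in $\C/Z$, this is a weak equivalence by (F2). So $Gp$ is a stable fibration by (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Choose cofibrant and fibrant objects $X_n$ representing $X[-n]$, with $X_0=X$. For each of them choose a frame $A_n\to cX_n$ as in (F1). The cofibrant object $(\Sigma A_{n+1})^0$ represents $X_{n+1}[1]\iso X_n$, and $X_n$ is fibrant, so there is a weak equivalence $(\Sigma A_{n+1})^0\to X_n$. Since $\Sigma A_{n+1}$ is Reedy cofibrant, the corresponding map $\Sigma A_{n+1}\to cX_n$ lifts to a map $\varphi_n\colon\Sigma A_{n+1}\to A_n$. In degree $0$ it is the given weak equivalence, and Lemma \ref{pair} applies.
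\end{proof}

This completes the proof of the Uniqueness Theorem.

\medskip
We close with the comparison of Quillen pairs \cite[Thm.\ 5.1 (4)]{SS}, which was not used above. In \cite{SS} and \cite{Le} one pair is built so that it receives a map from every other pair. It is easier to build the common target after the two pairs are given, starting from their coproduct.

\begin{proposition}
Let $(F',G')$ and $(F'',G'')$ be Quillen pairs for $X$. There are a Quillen pair $(F,G)$, a weak equivalence $F\mS\to X$, and natural transformations $F'\to F\leftarrow F''$ which at $\mS$ are maps over $X$. They are weak equivalences on cofibrant spectra, and their conjugates $G'\leftarrow G\to G''$ are level equivalences on fibrant objects. In particular, $G'X$ and $G''X$ are stably equivalent under $\mS$.
\end{proposition}

\begin{proof}
Let $H=F'\vee F''$, a left Quillen functor with right adjoint $G'\times G''$. Write $\Sigma^\infty_n$ for the left adjoint of $E\mapsto E_n$. Level $n$ of $G'\times G''$ is represented by the frame $B_n=H(\Sigma^\infty_n\Delta[\bullet]_+)=B_n'\vee B_n''$. The structure maps are represented by maps $\psi_n\colon\Sigma B_{n+1}\to B_n$. These come from the stable equivalences $\Sigma^\infty_{n+1}(S^1\sm K)\to\Sigma^\infty_nK$, so they and their two summands are degreewise weak equivalences.

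Take $X_n$ as in the previous proof, and let $f_0\colon B_0^0\iso X\vee X\to X$ be the fold map. By stability we can choose in turn maps $f_{n+1}\colon B_{n+1}^0\to X_{n+1}$ whose suspension in $\Ho(\C)$ corresponds to $f_n\psi_n^0$ under $X_{n+1}[1]\iso X_n$. Factor the map $B_n\to cX_n$ given by $f_n$ as a Reedy cofibration $i_n\colon B_n\to A_n$ followed by a Reedy acyclic fibration. Then $A_n$ is a frame.

The pushout product of a Reedy cofibration with an inclusion of pointed simplicial sets is a cofibration \cite[5.7.1]{Ho}, so $\Sigma i_{n+1}$ is a Reedy cofibration. By the choice of $f_{n+1}$, the isomorphism $(\Sigma A_{n+1})^0\iso X_{n+1}[1]\iso X_n$ in $\Ho(\C)$ restricts along $(\Sigma i_{n+1})^0$ to the class of $f_n\psi_n^0$. By homotopy extension it has a representative which restricts to $f_n\psi_n^0$ exactly. This representative is a weak equivalence, and it gives the bottom map of a commutative square
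\[
\begin{CD}
\Sigma B_{n+1} @>{i_n\psi_n}>> A_n\\
@V{\Sigma i_{n+1}}VV @VVV\\
\Sigma A_{n+1} @>>> cX_n\, .
\end{CD}
\]
Let $\varphi_n$ be a lift. Lemma \ref{pair} gives a Quillen pair $(F,G)$ with a weak equivalence $F\mS\iso A_0^0\to X$. The maps $i_n$ define a natural transformation $G\to G'\times G''$, whose conjugate $H\to F$ is the map $i_0^0$ over $X$ at $\mS$.

The map $(B_n')^0\to A_n^0$ is a weak equivalence for $n=0$. In $\Ho(\C)$ the suspension of the map for $n+1$ is isomorphic to the map for $n$, so by stability all of them are weak equivalences. By (F2), $G\to G'$ is a level equivalence on fibrant objects. Its derived transformation is thus invertible, and so is the conjugate transformation $LF'\to LF$. Hence $F'\to F$ is a weak equivalence on cofibrant spectra. The same holds for $F''$ and $G''$.
\end{proof}

\end{document}
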